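\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\om}{\Omega}
\newcommand{\rn}{\mathbb{R}^n}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\vp}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{Dirichlet problems for second order linear elliptic equations
with $L^1$-data and large drifts in weak $L^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Lu=-\div(ADu)+\div(ub)+cu$ on a bounded domain $\om\subset\rn$. Kim and Oh proved that
$L$ is an isomorphism from $W^{1,n,1}_0(\om)$ onto $W^{-1,n,1}(\om)$ when $\om$ is $C^1$, $A$ is
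symmetric and VMO, $b\in L^{n,1}$, and $0\le c\in L^{\frac n2,1}\cap L^s$ with $s>1$. For $n\ge3$ we
prove this for drifts $b\in L^{n,\infty}$ of any size and nonnegative measures $c$, under the single
condition $c+\div b\in W^{-1,n,1}(\om)$. This condition is locally necessary, and $L^{n,\infty}$ is the
largest admissible rearrangement-invariant space. For $n=2$ we also require $c\in W^{-1,2,1}(\om)$,
but $A$ may be merely measurable and $\om$ Lipschitz. The constants depend on $b$ and $c$ only through
norms. By duality, the adjoint problem with $L^1$- or measure data is uniquely solvable in
$W_0^{1,\frac n{n-1},\infty}(\om)$. The main step is a $W^{1,p}$-estimate, without loss of integrability,
for some $p>n$. It answers two questions of Kim and Tsai.
\end{abstract}

\section{Introduction}

Let $\om$ be a bounded Lipschitz domain in $\rn$, $n\ge2$, and put $n'=\frac n{n-1}$. This paper concerns
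the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{aligned}
Lu:=-\div(ADu)+\div(ub)+cu&=\div F&&\text{in }\om,\\ u&=0&&\text{on }\partial\om,
\end{aligned}\right.
\end{equation}
its dual
\begin{equation}\label{D}
\left\{\begin{aligned}
-\div(A^TDv)-b\cdot Dv+cv&=\div G&&\text{in }\om,\\ v&=0&&\text{on }\partial\om,
\end{aligned}\right.
\end{equation}
and the problem in non-divergence form
\begin{equation}\label{N}
\left\{\begin{aligned}
-\sum_{i,j=1}^n a^{ij}D_{ij}u+b\cdot Du+cu&=f&&\text{in }\om,\\ u&=0&&\text{on }\partial\om .
\end{aligned}\right.
\end{equation}
The measurable matrix $A=[a^{ij}]$ need not be symmetric. We always assume the following.
\begin{enumerate}
\item[(A1)] For some $0<\delta<1$, we have $A\xi\cdot\xi\ge\delta|\xi|^2$ and $|A\xi|\le\delta^{-1}|\xi|$
in $\om$ for all $\xi\in\rn$.
\item[(A2)] There are $p_0>n$ and $K$ such that, for each $F\in L^{p_0}(\om;\rn)$, the solution
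$u\in W^{1,2}_0(\om)$ of $-\div(ADu)=\div F$ satisfies $\|Du\|_{p_0}\le K\|F\|_{p_0}$.
\end{enumerate}
Condition (A2) holds for symmetric VMO matrices if $\om$ is of class $C^1$ \cite{AQ}, or if $n=3$ and
$\om$ is Lipschitz \cite{Sh}. For $n=2$ it follows from (A1), with $p_0$ and $K$ depending only on $\om$
and $\delta$ \cite{Me,Gr}.

The gradient of the Newtonian potential of an $L^1$-function lies in $L^{n',\infty}$, and in general in no
smaller Lorentz space. So the natural class for $L^1$-data is the Sobolev-Lorentz space
$W_0^{1,n',\infty}(\om)$, and the corresponding class for \eqref{P} is $W_0^{1,n,1}(\om)$. Kim and Oh
\cite[Theorem 1.1]{KO} proved unique solvability of \eqref{P} and \eqref{D} in these classes when $\om$ is
$C^1$, $A$ is symmetric and VMO, and
\begin{equation}\label{KOcond}
b\in L^{n,1}(\om;\rn),\qquad 0\le c\in L^{\frac n2,1}(\om)\cap L^s(\om)\quad\text{for some }s>1 .
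\end{equation}
Their constants depend on the functions $b$ and $c$ themselves. Kim, Lee, and Ok \cite{KLO} added boundary
data and fractional regularity for $A=I$, again under \eqref{KOcond}. For $n\ge3$, Sakellaris \cite{Sa}
bounded Green's functions in $W^{1,n',\infty}$, and solutions in $L^\infty$, with constants depending on
$b$ only through $\|b\|_{n,1}$. He also showed by an example that, for general $b$, the space $L^{n,1}$
cannot be replaced by $L^{n,q}$ with $q>1$.

Large drifts in $L^{n,\infty}$ whose divergence has a sign have been studied away from this endpoint.
For $n\ge3$, $A=I$, $C^{1,1}$-domains, and $0\le\div b\in L^{\frac n2,\infty}$, Kim and Tsai \cite{KT}
obtained a $W^{1,p}$-theory for $n'<p<n$. They also showed that data in $W^{-1,p}$ with $p>n$ give solutions
of \eqref{D} in $W^{1,n+\epsilon}$ for some $0<\epsilon\le p-n$. Since $n+\epsilon$ may be smaller than $p$,
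this does not yield the exponent $n$ by interpolation. Kim, Phan, and Tsai \cite{KPT} allowed perturbations
of such drifts, with the same loss. For measurable $A$, Kwon \cite{Kw} obtained
$W^{1,2+\epsilon}$-solutions. Lee \cite{Le1,Le2} recently treated drifts in $L^n$, with solutions in
$W^{1,2}$ or, in the plane, in $W^{1,2+\epsilon}$.

Our first purpose is to show that the endpoint theory depends on the combination $c+\div b$, and not on the
size of $b$ in $L^{n,1}$. We write $W^{-1,p,q}(\om)=\{\div F: F\in L^{p,q}(\om;\rn)\}$ and assume that
\begin{equation}\label{H}
\left\{\begin{aligned}
&b\in L^{n,\infty}(\om;\rn),\quad c\text{ is a nonnegative Radon measure on }\om,\\
&c+\div b\in W^{-1,n,1}(\om),\quad\text{and, if }n=2,\ \ c\in W^{-1,2,1}(\om).
\end{aligned}\right.
\end{equation}
Let $M$ be an upper bound for the norms occurring in \eqref{H}.

Functions in $W_0^{1,n,1}(\om)$ are continuous, so \eqref{P} makes sense in distributions. In \eqref{D} we
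write $-b\cdot Dv+cv=-\div(vb)+(c+\div b)v$. Thus $v\in W_0^{1,n',\infty}(\om)$ is called a weak solution
of \eqref{D} if
\begin{equation}\label{weak}
\int_\om(A^TDv+vb)\cdot D\vp\,dx+\langle c+\div b,\,v\vp\rangle=-\int_\om G\cdot D\vp\,dx
\end{equation}
for all $\vp\in C_c^\infty(\om)$. The bracket is the pairing of $W^{-1,n,1}$ with $W_0^{1,n',\infty}$
described in Section 2. Under \eqref{KOcond} it equals $\int(cv\vp-b\cdot D(v\vp))\,dx$, and then
\eqref{weak} is the definition used in \cite{KO}.

\begin{thm}\label{main}
Let $\om$ be a bounded Lipschitz domain in $\rn$, $n\ge2$, and assume \textup{(A1)}, \textup{(A2)}, and
\eqref{H}. Then $L$ is an isomorphism from $W_0^{1,n,1}(\om)$ onto $W^{-1,n,1}(\om)$, and the following
hold with $C=C(n,\om,\delta,p_0,K,M)$.
\begin{enumerate}[{\upshape(i)}]
\item For every $F\in L^{n,1}(\om;\rn)$, the problem \eqref{P} has exactly one weak solution
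$u\in W_0^{1,n,1}(\om)$, and
\[
\|u\|_\infty+\|Du\|_{n,1}\le C\|F\|_{n,1}.
\]
\item For every $G\in L^{n',\infty}(\om;\rn)$, the problem \eqref{D} has exactly one weak solution
$v\in W_0^{1,n',\infty}(\om)$, and
\[
\|Dv\|_{n',\infty}\le C\|G\|_{n',\infty}.
\]
\end{enumerate}
\end{thm}

Let $\Gamma$ be the fundamental solution of $\Delta$. A finite signed measure $f$ on $\om$ is the divergence
of $D\Gamma*f$, and $\|D\Gamma*f\|_{n',\infty}\le C(n)|f|(\om)$. As in \cite{KO}, for symmetric $A$ we read
\eqref{N} as \eqref{D} with $b$ replaced by $-\tilde b$, where $\tilde b=\div A+b$. Part (ii) therefore gives
the following result.

\begin{corollary}\label{cor}
Let $A$ be symmetric and satisfy \textup{(A1)} and \textup{(A2)}, and suppose that \eqref{H} holds with
$-\tilde b$ in place of $b$. Then for every $f\in L^1(\om)$, and more generally every finite signed measure
$f$, the problem \eqref{N} has exactly one weak solution $u\in W_0^{1,n',\infty}(\om)$, and
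$\|Du\|_{n',\infty}\le C|f|(\om)$ with $C$ as in Theorem \ref{main}.
\end{corollary}

\begin{rmk}
Condition \eqref{KOcond} implies \eqref{H} by Lemma \ref{spaces}(iv). So Theorem \ref{main} and Corollary
\ref{cor} contain Theorem 1.1 of \cite{KO} and its corollary. The following are among the new cases:
\begin{enumerate}[(a)]
\item $c=0$ and $b=b_1+b_2$, with any divergence-free $b_1\in L^{n,\infty}$ and any $b_2\in L^{n,1}$;
\item $n\ge3$, $b=-\lambda x/|x|^2$, and $c=\lambda(n-2)/|x|^2$, with any $\lambda>0$;
\item $b=0$ and $c$ the surface measure of a compact Lipschitz hypersurface in $\om$.
\end{enumerate}
In the plane, no regularity of $A$ is needed. The $W^{2,n,1}$-theory of \cite{KO} is not considered here.
\end{rmk}

Our second purpose is to remove the loss of integrability mentioned above. This is also the main step in
the proof of Theorem \ref{main}. For a vector field $w$, set
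\[
L_wu=-\div(ADu)+w\cdot Du,\qquad L_w^*v=-\div(A^TDv+vw).
\]

\begin{thm}\label{drift}
Let $\om$ be a bounded Lipschitz domain in $\rn$, $n\ge2$, and assume \textup{(A1)} and \textup{(A2)}.
Let $\|w\|_{n,\infty}\le M$ and $\div w\le0$ in the sense of distributions. Then there is
$p_1=p_1(n,\om,\delta,p_0,M)>n$ such that, for $2<p<p_1$ and $1\le q\le\infty$,
\begin{enumerate}[{\upshape(i)}]
\item $L_w:W_0^{1,p,q}(\om)\to W^{-1,p,q}(\om)$ is an isomorphism;
\item $L_w^*:W_0^{1,p',q}(\om)\to W^{-1,p',q}(\om)$ is an isomorphism.
\end{enumerate}
The norms of the inverses are at most $C(n,\om,\delta,p_0,K,M,p,q)$.
\end{thm}

\begin{rmk}
Kim and Tsai left two questions open for the equation $-\Delta u+\div(ub)=\div F$, where $n\ge3$,
$b\in L^{n,\infty}$, and $\div b\ge0$; see the introduction of \cite{KT} and the remark after Theorem 2.4
there. Does $F\in L^{n',\infty}$ imply $Du\in L^{n',\infty}$ and $u\in L^{\frac n{n-2},\infty}$? Is the
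problem solvable in $W_0^{1,r}$ for every $F\in L^r$, when $r$ is slightly below $n'$? Part (ii) with $w=-b$
answers both affirmatively, on $C^1$-domains and without their assumption $\div b\in L^{\frac n2,\infty}$.
\end{rmk}

The next result shows in what sense the hypotheses are sharp.

\begin{prop}\label{sharp}
\begin{enumerate}[{\upshape(i)}]
\item Let $b\in L^{n,\infty}(\om;\rn)$ and let $c$ be a Radon measure. If $L$ maps $C_c^\infty(\om)$ into
$W^{-1,n,1}(\om)$, then $\vp\,(c+\div b)\in W^{-1,n,1}(\om)$ for all $\vp\in C_c^\infty(\om)$.
\item Let $Y$ be a rearrangement-invariant Banach function space on $\om$. Suppose that
$u\mapsto-\Delta u+\div(ub)$ maps $W_0^{1,n,1}(\om)$ into $W^{-1,n,1}(\om)$ for every divergence-free $b$
with components in $Y$. Then $Y\subset L^{n,\infty}(\om)$.
\item For $\om=B_1$, $A=I$, and any $p>n$, there is $w\in L^{n,\infty}$ with $\div w\le0$ such that
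$L_w:W^{1,p}_0(\om)\to W^{-1,p}(\om)$ is not onto.
\end{enumerate}
\end{prop}

Together with Theorem \ref{main}, part (i) gives a characterization. Let $n\ge3$, let $A$ be symmetric,
uniformly elliptic, and VMO on $\rn$, let $b\in L^{n,\infty}(\rn;\rn)$, and let $c\ge0$ be a Radon measure
on $\rn$. Then \emph{$L:W_0^{1,n,1}\to W^{-1,n,1}$ is an isomorphism on every bounded $C^1$-domain if and
only if $c+\div b\in W^{-1,n,1}(B)$ for every ball $B$.}

We now describe the proofs. The argument of \cite{KO} rests on $\epsilon$-inequalities of Gerhardt type
\cite{Ge}, obtained by approximating $b$ by smooth fields. Such an approximation is not possible in
$L^{n,\infty}$. We prove instead an $\epsilon$-inequality whose remainder is a Morrey norm of $Du$
(Lemma \ref{gerhardt}), and we control that norm by De Giorgi's method. Combining H\"older continuity with
Calder\'on-Zygmund estimates is the strategy of \cite{KT}, and H\"older continuity for drifts of this kind
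goes back to Nazarov and Ural'tseva \cite{NU}. In place of the Miranda-Nirenberg inequality used in
\cite{KT}, we use the potential estimate of Hedberg \cite{He} and Adams \cite{Ad}, which Sharp and Topping
\cite{ST} used similarly for Rivi\`ere's equation. Both sides of the resulting estimate have the same
scaling, so no integrability is lost.

The rest of $L$ is handled by an $L^\infty$-bound. There we use the device of Bottaro and Marina \cite{BM},
which cuts the range of $u$ into bands on which a coefficient is small. We estimate the width of a band by
a comparison argument that works in every dimension. Conditions on combinations of $c$ and $\div b$ are
familiar from the $L^2$-theory of form boundedness of Maz'ya and Verbitsky \cite{MV}.

Section 2 collects facts on function spaces and De Giorgi classes, and Section 3 contains the estimates for
the lower order terms. Theorem \ref{drift}, Theorem \ref{main}, and Proposition \ref{sharp} are proved in
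Sections 4, 5, and 6.

\section{Preliminaries}

Functions on $\om$ are extended by zero to $\rn$. We omit $\om$ and the target space from the names of
function spaces when no confusion can arise.

\subsection{Lorentz spaces}

Let $d_f$ and $f^*$ be the distribution function and the decreasing rearrangement of $f$. For $1<p<\infty$
we use
\[
\|f\|_{p,\infty}=\sup_{t>0}t^{1/p}f^*(t),\qquad
\|f\|_{p,1}=\int_0^\infty t^{\frac1p-1}f^*(t)\,dt=p\int_0^\infty d_f(\lambda)^{1/p}\,d\lambda .
\]
The functional $\|\cdot\|_{p,1}$ is a norm, and each $\|\cdot\|_{p,q}$ is equivalent to a norm. We use
H\"older's inequality, duality, and real interpolation in Lorentz spaces as in \cite{BS,BL}. In particular,
the maximal operator $\mathcal M$ is bounded on $L^{p,q}$. For $1<p<n$, the potential $I_1g=|x|^{1-n}*g$ is
bounded from $L^{p,q}$ to $L^{p^*,q}$, where $p^*=\frac{np}{n-p}$. Moreover,
\begin{equation}\label{local}
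\|f\|_{L^s(B_r)}\le C(n,s,p)\,r^{\frac ns-\frac np}\|f\|_{p,\infty}\qquad(1\le s<p).
\end{equation}
If the sets $E_j$ are disjoint, then Minkowski's inequality in $\ell^n$, applied to the last formula for
$\|\cdot\|_{n,1}$, gives
\begin{equation}\label{super}
\sum_j\|f1_{E_j}\|_{n,1}^n\le\|f\|_{n,1}^n .
\end{equation}

\subsection{Sobolev-Lorentz spaces}

Let $1<p<\infty$ and $1\le q\le\infty$. The space $W_0^{1,p,q}(\om)$ consists of all $u\in W_0^{1,1}(\om)$
with $Du\in L^{p,q}$, and is normed by $\|Du\|_{p,q}$. The space $W^{-1,p,q}(\om)$ has the norm
$\|f\|_{-1,p,q}=\inf\{\|F\|_{p,q}:f=\div F\}$. These are the spaces of \cite{KO}, up to equivalence of norms.
We abbreviate
\[
X=W_0^{1,n,1}(\om).
\]
The bound $|u|\le CI_1|Du|$ gives $W_0^{1,p,q}\hookrightarrow L^{p^*,q}$ for $p<n$, and
$\|u\|_\infty\le C\|Du\|_{n,1}$. By part (i) below, $X\hookrightarrow C(\overline\om)$. Thus $X$ is an algebra,
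and it is stable under composition with locally Lipschitz functions vanishing at $0$.

\begin{lem}\label{spaces}
Let $1<p<\infty$ and $1\le q\le\infty$.
\begin{enumerate}[{\upshape(i)}]
\item For $u\in W_0^{1,p,q}$ there are $u_k\in C_c^\infty(\om)$, bounded in $W_0^{1,p,q}$, such that
$u_k\to u$ in $W^{1,r}$ for all $r<p$, and in $W_0^{1,p,q}$ if $q<\infty$. If $u\ge0$, we may take $u_k\ge0$.
Moreover, $\int F\cdot Du_k\to\int F\cdot Du$ for all $F\in L^{p',q'}$. Hence
$\langle\div F,u\rangle=-\int F\cdot Du$ is a well-defined pairing of $W^{-1,p',q'}$ with $W_0^{1,p,q}$.
\item If a distribution $f$ satisfies $|\langle f,\vp\rangle|\le\|D\vp\|_{p',q'}$ for all
$\vp\in C_c^\infty(\om)$, then $\|f\|_{-1,p,q}\le C$.
\item If $q<\infty$, then $(W_0^{1,p,q})^*=W^{-1,p',q'}$ and $(W^{-1,p,q})^*=W_0^{1,p',q'}$.
\item If $p>n'$ and $p_*=\frac{np}{n+p}$, then $L^{p_*,q}\hookrightarrow W^{-1,p,q}$. Moreover,
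$\langle g,v\rangle=\int gv$ for $g\in L^{p_*,q}$ and $v\in W_0^{1,p',q'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use a partition of unity, translate each boundary piece into $\om$, and mollify. Translations and
mollifications are uniformly bounded on $L^{p,q}(\rn)$, and converge strongly to the identity if $q<\infty$.
If $q=\infty$, the convergence of the integrals follows from the density of bounded functions in $L^{p',1}$.

(ii) The closure of the bounded functions in $L^{p',q'}$ has dual $L^{p,q}$ \cite{BS}. Apply the Hahn-Banach
theorem to the functional $D\vp\mapsto\langle f,\vp\rangle$.

(iii) The first identity follows from (i) and (ii). A functional on $W^{-1,p,q}$ is represented by a field
$V\in L^{p',q'}$ that annihilates the divergence-free fields in $L^{p,q}$. Fix $1<r<p'$. The divergence-free
fields in $L^{r'}\subset L^{p,q}$ form the annihilator of the closed subspace $\{Dv:v\in W_0^{1,r}\}$ of $L^r$.
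So $V=Dv$ with $v\in W_0^{1,r}$, and hence $v\in W_0^{1,p',q'}$.

(iv) We have $g=\div(D\Gamma*g)$ and $|D\Gamma*g|\le CI_1|g|$. The formula follows by approximating $v$ as in
(i), since $(p')^*=(p_*)'$.
\end{proof}

\subsection{De Giorgi classes}

For $v\in W^{1,2}(B_R(y))$, consider the inequalities
\begin{equation}\label{DG}
\int_{B_\sigma(x)}|D(\pm v-k)_+|^2\le\frac{\gamma}{(\tau-\sigma)^2}\int_{B_\tau(x)}(\pm v-k)_+^2
\end{equation}
for both signs and all balls $B_\tau(x)\subset B_R(y)$ and $0<\sigma<\tau$. We use the interior and boundary
forms of De Giorgi's theorem; see \cite[Chapter 7]{Giu} or \cite[Chapter II]{LU}.

\begin{lem}\label{degiorgi}
There are $\alpha\in(0,1)$ and $C$, depending only on $n$, $\gamma$, and $\kappa$, such that the following
hold for $0<\rho\le R/2$.
\begin{enumerate}[{\upshape(i)}]
\item If \eqref{DG} holds for all $k\in\mathbb R$, then
\[
\osc_{B_\rho(y)}v\le C(\rho/R)^\alpha R^{-n/2}\inf_{a\in\mathbb R}\|v-a\|_{L^2(B_R(y))}.
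\]
\item If \eqref{DG} holds for all $k\ge0$, and $|\{v=0\}\cap B_r(y)|\ge\kappa|B_r|$ for some $\kappa>0$ and all
$r\le R$, then
\[
\sup_{B_\rho(y)}|v|\le C(\rho/R)^\alpha R^{-n/2}\|v\|_{L^2(B_R(y))}.
\]
\end{enumerate}
\end{lem}

\section{Gerhardt-type estimates with a Morrey remainder}

We begin with the elementary properties of the drift term.

\begin{lem}\label{basic}
Let $w\in L^{n,\infty}(\om;\rn)$ and $\div w\le0$, so that $-\div w$ is a nonnegative Radon measure.
\begin{enumerate}[{\upshape(i)}]
\item If $p>n'$, then $\|w\cdot Du\|_{-1,p,q}\le C\|w\|_{n,\infty}\|Du\|_{p,q}$.
\item If $u\in X$, then $w\cdot Du\in L^1$ and $\div(uw)=w\cdot Du+u\div w$. If also $u\ge0$, then
$\int w\cdot Du\ge0$.
\item If $p>2$, $u\in W_0^{1,p,q}$, and $L_wu=\div F$ with $F\in L^2$, then
$\|Du\|_2\le\delta^{-1}\|F\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from H\"older's inequality and Lemma \ref{spaces}(iv). Part (ii) is clear for
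$u\in C_c^\infty(\om)$. It extends to $X$ by Lemma \ref{spaces}(i), since $X$ embeds into $C(\overline\om)$ and
into $W_0^{1,n',1}$.

For $u\in C_c^\infty(\om)$ we have
\[
\langle L_wu,u\rangle=\int ADu\cdot Du+\frac12\int w\cdot D(u^2)\ge\delta\|Du\|_2^2 .
\]
By (i), the inequality $\langle L_wu,u\rangle\ge\delta\|Du\|_2^2$ extends to $W_0^{1,r}$ for $2<r<p$.
This gives (iii).
\end{proof}

By the same density argument, if $u\in X$ and $L_wu=\div F$ with $F\in L^2$, then
\begin{equation}\label{test}
\int_\om\big(ADu\cdot D\psi+\psi\,w\cdot Du\big)=-\int_\om F\cdot D\psi\qquad\text{for all }\psi\in X .
\end{equation}

The next lemma is the key estimate. For $p>n$, define the Morrey norm
\[
[V]_p=\sup_{x\in\rn,\ r>0}r^{\frac np-n}\int_{B_r(x)}|V| .
\]

\begin{lem}\label{gerhardt}
Let $n<p<\infty$ and $\epsilon>0$. There is $C_\epsilon=C(n,p,\epsilon)$ such that
\[
\|w\cdot V\|_{-1,p,\infty}\le\|w\|_{n,\infty}\big(\epsilon\|V\|_{p,\infty}+C_\epsilon[V]_p\big)
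\]
for all $w\in L^{n,\infty}(\om;\rn)$ and $V\in L^{p,\infty}(\om;\rn)$.
\end{lem}

\begin{proof}
We may assume that $\|w\|_{n,\infty}=1$. Put $g=|w||V|$ and $\sigma=n-1-\frac np>0$, and let $\tau>0$.
For each $r>0$, the set where $|w|>(\tau r)^{-1}$ has measure at most $(\tau r)^n$. Hence, for every ball $B_r$,
\[
\int_{B_r}g\le\frac1{\tau r}\int_{B_r}|V|+\int_0^{(\tau r)^n}w^*V^*\,dt\le C\Lambda r^\sigma,
\qquad \Lambda=\tau^{-1}[V]_p+\tau^\sigma\|V\|_{p,\infty}.
\]
Split $I_1g(x)$ at $|x-y|=\rho$ and sum over dyadic annuli. This gives
\[
I_1g(x)\le C\big(\rho\,\mathcal Mg(x)+\rho^{-n/p}\Lambda\big).
\]
Minimizing in $\rho$, we get $I_1g\le C(\mathcal Mg)^\theta\Lambda^{1-\theta}$ with
$\theta=\frac n{n+p}$. Since $\theta p=p_*>1$,
\[
\|(\mathcal Mg)^\theta\|_{p,\infty}=\|\mathcal Mg\|_{p_*,\infty}^\theta
\le C\|g\|_{p_*,\infty}^\theta\le C\|V\|_{p,\infty}^\theta .
\]
Therefore, by Young's inequality,
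\[
\|w\cdot V\|_{-1,p,\infty}\le C\|I_1g\|_{p,\infty}\le C\|V\|_{p,\infty}^\theta\Lambda^{1-\theta}
\le\frac\epsilon2\|V\|_{p,\infty}+C'_\epsilon\Lambda ,
\]
where $C'_\epsilon$ does not depend on $\tau$. Choose $\tau$ with $C'_\epsilon\tau^\sigma=\epsilon/2$.
\end{proof}

\begin{lem}\label{measure}
Let $h\in L^{n,1}(\om;\rn)$, and let $\nu\in W^{-1,n,1}(\om)$ be a nonnegative Radon measure. Then for $u\in X$,
\[
\|\div(uh)\|_{-1,n,1}+\|u\nu\|_{-1,n,1}\le C\big(\|h\|_{n,1}+\|\nu\|_{-1,n,1}\big)\|u\|_\infty ,
\]
and $\langle u\nu,\psi\rangle=\int u\psi\,d\nu$ for all $\psi\in X$.
\end{lem}

\begin{proof}
The bound for $\div(uh)$ is immediate. For $\psi\in C_c^\infty(\om)$, testing $\nu$ with mollifications of
$|\psi|$ gives
\[
\int|\psi|\,d\nu\le C\|\nu\|_{-1,n,1}\|D\psi\|_{n',\infty}.
\]
Lemma \ref{spaces}(ii) now gives the bound for $u\nu$. By density and Fatou's lemma, the displayed inequality
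holds for all $\psi\in X$. The formula for the pairing follows.
\end{proof}

\section{Proof of Theorem \ref{drift}}

In this section, $\|w\|_{n,\infty}\le M$ and $\div w\le0$. We first prove a decay estimate for solutions of
the homogeneous equation.

\begin{lem}\label{decay}
There are $\alpha\in(0,1)$ and $C$, depending only on $n,\om,\delta$, and $M$, with the following property.
Let $x_0\in\overline\om$ and $v\in X$. Suppose that $L_wv=\div F$, where $F\in L^2$ vanishes in $B_R(x_0)$. Then
\[
\int_{B_\rho(x_0)}|Dv|^2\le C\Big(\frac\rho R\Big)^{n-2+2\alpha}\int_{B_R(x_0)}|Dv|^2\qquad(0<\rho\le R).
\]
\end{lem}

\begin{proof}
Let $B_{2r}=B_{2r}(y)\subset B_R(x_0)$ and $z=(\pm v-k)_+$, where $k\ge0$ or $B_{2r}\subset\om$. Choose
$\zeta\in C_c^\infty(B_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$, and $|D\zeta|\le2/r$. Then $z\zeta^4$ and
$z^2\zeta^4$ belong to $X$. By Lemma \ref{basic}(ii),
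\[
\int\zeta^4z\,w\cdot Dz=\frac12\int w\cdot D(z^2\zeta^4)-2\int z^2\zeta^3\,w\cdot D\zeta
\ge-\frac4r\int|w|z^2\zeta^3 .
\]
Use the test function $\pm z\zeta^4$ in \eqref{test}, and put $\phi=z\zeta^2$. Since
$z^2\zeta^3=z^{1/2}\phi^{3/2}$, we obtain
\[
\|D\phi\|_2^2\le\frac C{r^2}\|z\|_{L^2(B_{2r})}^2+\frac Cr\int_{B_{2r}}|w|z^{1/2}\phi^{3/2}.
\]
Define $m$ by $\frac1m=\frac12-\frac8{9n}$, so that $\frac4{3n}+\frac14+\frac3{2m}=1$. By \eqref{local} and the
Sobolev inequality,
\[
\|w\|_{L^{3n/4}(B_{2r})}\le CMr^{1/3},\qquad\|\phi\|_m\le Cr^{1/9}\|D\phi\|_2 .
\]
By H\"older's inequality, the term containing $w$ is therefore at most
\[
CM\big(r^{-1}\|z\|_{L^2(B_{2r})}\big)^{1/2}\|D\phi\|_2^{3/2}.
\]
Young's inequality then gives
\begin{equation}\label{cacc}
\int_{B_r}|Dz|^2\le\frac C{r^2}\int_{B_{2r}}z^2 .
\end{equation}
A ball $B_\sigma(x)$ can be covered by balls of radius $r=(\tau-\sigma)/2$, centered in $B_\sigma(x)$, whose
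doubles have bounded overlap. Summing \eqref{cacc}, we obtain \eqref{DG} with $\gamma=\gamma(n,\delta,M)$
whenever $B_\tau(x)\subset B_R(x_0)$. It holds for all $k\ge0$, and for all $k\in\mathbb R$ if
$B_\tau(x)\subset\om$.

Since $\om$ is a bounded Lipschitz domain, $|B_r(y)\setminus\om|\ge\kappa|B_r|$ for all $y\in\partial\om$ and
$r>0$, with $\kappa=\kappa(\om)>0$. Let $\alpha$ be given by Lemma \ref{degiorgi}, and put
\[
e(y,r)=r^{-(n-2+2\alpha)}\int_{B_r(y)}|Dv|^2 .
\]
Inequality \eqref{cacc}, Lemma \ref{degiorgi}, and the Poincar\'e inequality show that
\begin{equation}\label{e}
e(y,r_1)\le Ce(y,r_2)\qquad(r_1\le r_2),
\end{equation}
provided that $B_{r_2}(y)\subset B_R(x_0)$ and either $B_{r_2}(y)\subset\om$ or $y\in\partial\om$.

It remains to show that $e(x_0,\rho)\le Ce(x_0,R)$. We may assume that $\rho<R/4$. Let $y\in\partial\om$ be
nearest to $x_0$, and let $d=|x_0-y|$. If $d\ge R/4$, apply \eqref{e} in $B_{R/4}(x_0)$. Otherwise, with
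$r=\max\{\rho,d\}$, two applications of \eqref{e} give
\[
e(x_0,\rho)\le Ce(x_0,r)\le Ce(y,2r)\le Ce(y,R/2)\le Ce(x_0,R).\qedhere
\]
\end{proof}

With this $\alpha$, we set
\[
p_1=\min\Big\{p_0,\ \frac n{1-\alpha}\Big\}>n .
\]
By (A2), the Lax-Milgram theorem, and interpolation, $L_0=-\div(AD\,\cdot)$ is an isomorphism from
$W_0^{1,p,\infty}$ onto $W^{-1,p,\infty}$ for $2<p<p_0$.

\begin{lem}\label{apriori}
Let $n<p<p_1$. If $L_w:W_0^{1,p,\infty}\to W^{-1,p,\infty}$ is bijective, then the norm of its inverse is at
most $C(n,\om,\delta,p_0,K,M,p)$.
\end{lem}

\begin{proof}
Let $u\in W_0^{1,p,\infty}$ solve $L_wu=\div F$, where $\|F\|_{p,\infty}\le1$. Put $\lambda=n-\frac{2n}p>0$.
Fix $x_0\in\overline\om$ and $R>0$. By assumption, there is $z\in W_0^{1,p,\infty}$ with
$L_wz=\div(F1_{B_R(x_0)})$. Lemma \ref{basic}(iii) and \eqref{local} give $\|Dz\|_2^2\le CR^\lambda$.
Lemma \ref{decay} applies to $u-z\in X$. Hence $J(\rho)=\int_{B_\rho(x_0)}|Du|^2$ satisfies
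\[
J(\rho)\le C(\rho/R)^{n-2+2\alpha}J(R)+CR^\lambda\qquad(0<\rho\le R).
\]
The condition $p<n/(1-\alpha)$ says that $\lambda<n-2+2\alpha$. Also $\|Du\|_2\le C$, by Lemma
\ref{basic}(iii). The standard iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} now gives
$J(\rho)\le C\rho^\lambda$ for all $\rho>0$. Every ball meeting $\om$ lies in a ball of twice the radius
centered in $\om$. So $[Du]_p\le C$ by the Cauchy-Schwarz inequality.

Finally, $L_0u=\div F-w\cdot Du$. By Lemma \ref{gerhardt},
\[
\|Du\|_{p,\infty}\le C\big(1+\|w\cdot Du\|_{-1,p,\infty}\big)
\le C+CM\epsilon\|Du\|_{p,\infty}+CMC_\epsilon[Du]_p .
\]
The left side is finite, so we can choose $\epsilon$ small and absorb the middle term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift} \textup{(i)}]
Let $2<p<p_1$, and fix $s$ with $\max\{p,n\}<s<p_1$. By Lemma \ref{basic}(i), the operators
$L_{tw}:W_0^{1,s,\infty}\to W^{-1,s,\infty}$, $0\le t\le1$, depend Lipschitz continuously on $t$. The operator
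$L_0$ is bijective. Whenever $L_{tw}$ is bijective, Lemma \ref{apriori} bounds its inverse independently of
$t$. A Neumann series therefore lets us increase $t$ in steps of fixed length, and $L_w$ is bijective.

Define $TF=D(L_w^{-1}\div F)$ for $F\in L^s$. By Lemmas \ref{basic}(iii) and \ref{apriori},
\[
\|TF\|_2\le\delta^{-1}\|F\|_2,\qquad\|TF\|_{s,\infty}\le C\|F\|_s .
\]
Extend $T$ to $L^2$ by continuity. By real interpolation, $T$ is bounded on $L^{r,q}$ for $2<r<s$ and
$1\le q\le\infty$.

Given $F\in L^{p,q}$, choose $2<r<p$ and $F_k\in L^s$ with $F_k\to F$ in $L^r$. The solutions
$u_k=L_w^{-1}\div F_k$ converge in $W_0^{1,r}$ to some $u$, and $L_wu=\div F$ by Lemma \ref{basic}(i). Since
$Du=TF$, we have $\|Du\|_{p,q}\le C\|F\|_{p,q}$. Uniqueness follows from Lemma \ref{basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift} \textup{(ii)}]
Since $p'<n$, the Sobolev and H\"older inequalities show that $L_w^*$ is bounded from $W_0^{1,p',q}$ to
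$W^{-1,p',q}$. By Lemma \ref{spaces}(iv),
\[
\langle L_wu,v\rangle=\langle L_w^*v,u\rangle\qquad\text{for }u\in W_0^{1,p,q'},\ v\in W_0^{1,p',q}.
\]
By Lemma \ref{spaces}(iii), $L_w^*$ is the adjoint of $L_w:W_0^{1,p,q'}\to W^{-1,p,q'}$ if $q>1$. If $q=1$, this
operator $L_w$ is the adjoint of $L_w^*$. In both cases (ii) follows from (i).
\end{proof}

\section{Proof of Theorem \ref{main}}

We first reduce $L$ to a normal form.
\begin{itemize}
\item If $n\ge3$, choose $h\in L^{n,1}$ with $\div h=c+\div b$, and set $w=b-h$ and $\nu=0$.
Then $\div w=-c\le0$.
\item If $n=2$, then $\div b\in W^{-1,2,1}$ by \eqref{H}. Choose $h\in L^{2,1}$ with $\div h=\div b$, and set
$w=b-h$ and $\nu=c$. Then $\div w=0$.
\end{itemize}
In both cases we can arrange that $\|w\|_{n,\infty}+\|h\|_{n,1}+\|\nu\|_{-1,n,1}\le CM$. Lemma \ref{basic}(ii) gives
\begin{equation}\label{normal}
Lu=L_wu+\div(uh)+u\nu\qquad(u\in X).
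\end{equation}
All constants in this section depend only on $n,\om,\delta,p_0,K$, and $M$.

\begin{lem}\label{endpoint}
The operator $L_w:X\to W^{-1,n,1}$ is an isomorphism, and the norm of its inverse is at most $C$.
\end{lem}

\begin{proof}
For $n\ge3$ this is Theorem \ref{drift}(i) with $(p,q)=(n,1)$.

Let $n=2$. Then (A2) holds for $A$, $A^T$, and $I$, and both $w$ and $-w$ are divergence free. Choose $p>2$ in
the range of Theorem \ref{drift} for each of the pairs $(A,w)$, $(A^T,-w)$, and $(I,0)$. The operator
\[
Pu=-\div(ADu)+\div(uw)
\]
agrees with $L_w$ on $X$, by Lemma \ref{basic}(ii). It is an isomorphism from $W_0^{1,p}$ onto $W^{-1,p}$, by
Theorem \ref{drift}(i) for $(A,w)$. It is an isomorphism from $W_0^{1,p'}$ onto $W^{-1,p'}$, by Theorem
\ref{drift}(ii) for $(A^T,-w)$. The two inverses agree on $W^{-1,p}$, because $P$ is injective on the larger
space $W_0^{1,p'}$.

The Dirichlet solution operator $S=\Delta^{-1}\div$ is bounded from $L^r$ to $W_0^{1,r}$ for $r=p,p'$, and
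$S(Du)=u$. So the couple $(W_0^{1,p'},W_0^{1,p})$ is a retract of $(L^{p'},L^p)$, and $\Delta$ maps it
isomorphically onto $(W^{-1,p'},W^{-1,p})$. Consequently,
\[
(W_0^{1,p'},W_0^{1,p})_{\frac12,1}=S(L^{2,1})=X,\qquad
(W^{-1,p'},W^{-1,p})_{\frac12,1}=\Delta X=W^{-1,2,1}.
\]
Interpolating $P$ and $P^{-1}$ proves the lemma.
\end{proof}

By Lemmas \ref{measure} and \ref{endpoint}, $L$ is bounded from $X$ to $W^{-1,n,1}$. The next lemma bounds the
width of a band of values of $u$ by the data on that band alone.

\begin{lem}\label{band}
There is a constant $C_1$ with the following property. Let $0\le\theta\le1$, and let $u\in X$ satisfy
$L_wu+\theta u\nu=\div H$ with $H\in L^{n,1}$. If $0\le s<t\le\max u$ and $E=\{s<u<t\}$, then
\[
t-s\le C_1\|H1_E\|_{n,1}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{endpoint}, there is $z\in X$ with
\[
L_wz=\div(H1_E),\qquad\eta:=\|z\|_\infty\le C\|H1_E\|_{n,1}.
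\]
We claim that $t-s\le2\eta$. Suppose not. The function $y=u-z$ satisfies
\begin{equation}\label{y}
L_wy+\theta u\nu=\div(H1_{\om\setminus E}).
\end{equation}
Define
\[
\Phi(\tau)=\min\{(\tau-s-\eta)_+,\ t-s-2\eta\},\qquad\Psi(\tau)=\int_0^\tau\Phi\ge0 .
\]
Then $\Phi(y),\Psi(y)\in X$. We test \eqref{y} with $\Phi(y)$, using \eqref{test} and Lemma \ref{measure}.

The gradient of $\Phi(y)$ vanishes almost everywhere outside the set $\{s+\eta<y<t-\eta\}$, which is contained
in $E$. So the right side of \eqref{y} contributes nothing. Where $\Phi(y)>0$, we have $u>s\ge0$, and so
$\int u\Phi(y)\,d\nu\ge0$. By Lemma \ref{basic}(ii),
\[
\int\Phi(y)\,w\cdot Dy=\int w\cdot D\Psi(y)\ge0 .
\]
Hence $\delta\|D\Phi(y)\|_2^2\le0$, and $\Phi(y)=0$. This gives $y\le s+\eta$, and so $u\le s+2\eta<t$ in $\om$.
That contradicts $t\le\max u$.
\end{proof}

\begin{lem}\label{sup}
Let $0\le\theta\le1$, and let $u\in X$ satisfy $L_wu+\theta\div(uh)+\theta u\nu=\div F$ with $F\in L^{n,1}$.
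Then $\|u\|_\infty\le C\|F\|_{n,1}$.
\end{lem}

\begin{proof}
By symmetry, it is enough to bound $m=\max u$ when $m>0$. Put $t_j=2^{-j}m$ and $E_j=\{t_{j+1}<u<t_j\}$.
Lemma \ref{band} with $H=F-\theta uh$ gives
\[
\frac{t_j}2\le C_1\|F\|_{n,1}+C_1t_j\|h1_{E_j}\|_{n,1}\qquad(j\ge0).
\]
Let $N$ be the integer part of $(4C_1\|h\|_{n,1})^n$. By \eqref{super}, there is $j\in\{0,\dots,N\}$ with
$\|h1_{E_j}\|_{n,1}\le(4C_1)^{-1}$. For this $j$ we get $t_j\le4C_1\|F\|_{n,1}$. Therefore
$m\le2^{N+2}C_1\|F\|_{n,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)}]
For $0\le\theta\le1$, let $\mathcal L_\theta u=L_wu+\theta\div(uh)+\theta u\nu$. If $u\in X$ and
$\mathcal L_\theta u=\div F$, then Lemmas \ref{endpoint}, \ref{measure}, and \ref{sup} give
\[
\|Du\|_{n,1}\le C\|L_wu\|_{-1,n,1}\le C\big(\|F\|_{n,1}+\|u\|_\infty\big)\le C\|F\|_{n,1},
\]
uniformly in $\theta$. The operator $\mathcal L_0=L_w$ is an isomorphism from $X$ onto $W^{-1,n,1}$. By the
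method of continuity, so is $\mathcal L_1$, which equals $L$ by \eqref{normal}. The estimates in (i) are those
just obtained, with $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii)}]
By (i) and Lemma \ref{spaces}(iii), the adjoint $L^*$ is an isomorphism from $W_0^{1,n',\infty}$ onto
$W^{-1,n',\infty}$, and the norm of its inverse is at most $C$. It remains to identify the equation
$L^*v=\div G$ with \eqref{weak}.

For $\vp\in C_c^\infty(\om)$ we have $L\vp=-\div(AD\vp)+b\cdot D\vp+\vp\,(c+\div b)$. So
\begin{equation}\label{adj}
\langle L\vp,v\rangle=\int_\om(A^TDv+vb)\cdot D\vp\,dx+\langle c+\div b,\,v\vp\rangle
\end{equation}
for $v\in C_c^\infty(\om)$. For general $v\in W_0^{1,n',\infty}$, take $v_k$ as in Lemma \ref{spaces}(i). Then
$Dv_k\to Dv$ weakly-$*$ in $L^{n',\infty}$. By the Sobolev inequality, $v_k\to v$ in $L^s$ for some $s>n'$, and
hence in $L^{n',1}$. Every term in \eqref{adj} therefore passes to the limit. Since $C_c^\infty(\om)$ is dense
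in $X$, the identity \eqref{weak} is equivalent to $L^*v=\div G$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}

\begin{proof}[Proof of \textup{(i)}]
For $\vp\in C_c^\infty(\om)$,
\[
\vp\,(c+\div b)=L\vp+\div(AD\vp)-b\cdot D\vp .
\]
The field $AD\vp$ is bounded, and $b\cdot D\vp\in L^s$ for all $s<n$. By Lemma \ref{spaces}(iv), the last two
terms lie in $W^{-1,n,1}$. The first does by assumption.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The divergence-free fields with components in $Y$ form a Banach space. By the closed graph theorem, the
bilinear map $(b,u)\mapsto\div(ub)\in W^{-1,n,1}$ is separately continuous, and hence bounded. Thus
\[
\Big|\int u\,b\cdot Dv\Big|\le C\|b\|_Y\|Du\|_{n,1}\|Dv\|_{n',\infty}.
\]
Choose smooth $b,u,v$ with compact support in $B_1$ such that $\div b=0$ and the integral is nonzero. Compose
them with $x\mapsto(x-x_0)/r$, where $B_r(x_0)\subset\om$. The inequality becomes
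$r^{n-1}\le C\|1_{B_r(x_0)}\|_Y\,r^{n-2}$. Every $f\in Y$ satisfies $f^*(|B_r|)\|1_{B_r(x_0)}\|_Y\le\|f\|_Y$.
So $rf^*(|B_r|)\le C\|f\|_Y$ for all small $r$, which means that $f\in L^{n,\infty}(\om)$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $w=-\lambda x/|x|^2$ with $\lambda>0$. Then $w\in L^{n,\infty}$ and $\div w\le0$. Let $\gamma\in(0,1)$ solve
\[
\gamma(\gamma+n-2+\lambda)=n-1 .
\]
The function $u=(|x|^{\gamma-1}-1)x_1$ belongs to $W_0^{1,r}(B_1)$ exactly when $r<n/(1-\gamma)$. A direct
computation gives
\[
L_wu=\lambda x_1/|x|^2=\div(\lambda\log|x|\,e_1)
\]
away from the origin. The identity holds in $B_1$, because
$\epsilon^{-1}\int_{B_\epsilon}|Du|=O(\epsilon^{n-2+\gamma})\to0$. Its right side lies in $W^{-1,p}$.
Since $\gamma\le(n-1)/\lambda$, we can take $\lambda$ so large that $n/(1-\gamma)\le p$. Then $u\notin W^{1,p}$.
By Lemma \ref{basic}(iii), any solution in $W_0^{1,p}$ would coincide with $u$. So there is none.
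\end{proof}

\end{document}
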